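\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sF}{\underline{\FF}}
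\newcommand{\sLat}{\underline{\mathrm{Lat}}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\TMF}{\mathit{TMF}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Vector Bundles on the Derived Moduli Stack of Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study vector bundles on the derived moduli stack of elliptic curves at the prime $3$, i.e.\ $\TMF$-modules that become projective over $\TMF(2)$, and the analogous modules over the higher real $K$-theories $EO_{p-1}$. At every odd prime we identify their stable category with that of graded lattices over an explicit order in a matrix algebra. For $\TMF$, there are five indecomposable bundles concentrated in degrees divisible by $4$, up to suspension. The even bundles are classified by coherent sheaves on the supersingular elliptic curve modulo $\pm1$, and the general classification problem is wild. We deduce that no finite family of bundles gives an analogue of Bousfield's united $K$-theory.
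\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $\MM$ be the moduli stack of elliptic curves over $\Z_{(3)}$. It carries a sheaf $\OO^{top}$ of $E_\infty$-rings with global sections $\TMF$, which we always localize at $3$. This article is about vector bundles on the derived stack $(\MM,\OO^{top})$. By \cite{MM15}, they are the same as the $\TMF$-modules that become finitely generated and projective over $\TMF(2)$. At height one, the corresponding problem was solved by Bousfield:

\begin{thm}[\cite{Bou90}; see also {\cite[Theorem 1.1]{Mei}}]\label{Bousfield}
A finite $KO$-module $M$ for which $\pi_*(KU\otimes_{KO}M)$ is free is a sum of suspensions of $KO$, $KU$ and self-conjugate $K$-theory $KT$.
\end{thm}

These three modules make up united $K$-theory, with which Bousfield classified $K$-local spectra. The search for an elliptic analogue is the subject of Meier's thesis \cite{Mei12} and the motivation for his study of algebraic vector bundles on $\MM$ in \cite{Mei15}. He showed that a large class of derived bundles can be built by coning off torsion classes and killing generators \cite{Mei12,Mei}, which does not decide when two of them are equivalent. The line bundles were determined by Mathew and Stojanoska \cite{MS16}, and for $EO_{p-1}$ by Hopkins and by Heard, Mathew and Stojanoska \cite{HMS17}. Chatham \cite{Cha} proved splittings of $EO_{p-1}\otimes X$ for connective spectra $X$ with sparse homology.

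We treat $\TMF$ and $EO_{p-1}$ together. Throughout, $p$ is an odd prime and
\[k=\F_p,\qquad n=p-1,\qquad q=pn.\]
The ring $R$ is either $\TMF$ (with $p=3$) or $EO_{p-1}$. Correspondingly, $E$ is $\TMF(2)$ or the Adams summand of Morava $E$-theory; see Section \ref{Basics}.

\begin{defi}
An $R$-module $M$ is \emph{relatively free} if $E_*M=\pi_*(E\otimes_RM)$ is finitely generated and projective over $E_*$. It is \emph{induced} if it is a retract of a finite sum of suspensions of $E$. We write $\FF$ for the homotopy category of relatively free modules and $\sF$ for its quotient by the maps that factor through induced modules.
\end{defi}

Induced modules are determined by their $E$-homology. For $\TMF$, they turn out to be the sums of suspensions of $\TMF_0(2)$. To describe all other modules, let $\Lambda$ be the degreewise $\tau$-adic completion of the graded ring
\[\Lambda^\circ=k[\tau]\langle x,y^{\pm1}\rangle/(x^p,\ xy-yx-\tau^{2n}),\qquad |\tau|=q-1,\quad |x|=-2n,\quad |y|=2nq.\]
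A \emph{lattice} is a finitely generated graded left $\Lambda$-module without $\tau$-torsion. Let $\sLat$ be the category of lattices modulo the maps that factor through free ones.

\begin{thmA}
There is an equivalence $\sF\simeq\sLat$ that sends $R$ to $\Lambda/\Lambda x$ and $E_*$-exact cofiber sequences to exact triangles. Every relatively free module is a sum of indecomposable ones, uniquely up to order and equivalence. The indecomposable modules that are not induced correspond bijectively to the indecomposable lattices that are not free.
\end{thmA}

At the prime $3$, this can be made explicit. Let $\alpha\in\pi_3\TMF$ and $b\in\pi_{27}\TMF$ be generators and set
\[C(\alpha)=\TMF\cup_\alpha e^4,\qquad C(\alpha,b)=\TMF\cup_\alpha e^4\cup_be^{28}.\]
Let $\X$ be the stack quotient of the supersingular elliptic curve $z^2=\theta^3-\theta$ over $\F_3$ by $\pm1$. We write $D$ for the $R$-linear dual.

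\begin{thmB}
Let $R=\TMF$.
\begin{enumerate}
\item There are exactly $50$ indecomposable relatively free modules with $E_*M$ concentrated in degrees divisible by $4$, namely
\begin{gather*}
\Sigma^{4i}\TMF,\ \ \Sigma^{4i}C(\alpha)\quad(0\le i<18),\qquad \Sigma^{4i}\TMF_0(2)\quad(0\le i<2),\\
\Sigma^{4i}C(\alpha,b),\ \ \Sigma^{4i}DC(\alpha,b)\quad(0\le i<6).
\end{gather*}
\item Apart from the four modules $\Sigma^{2i}\TMF_0(2)$, the indecomposable relatively free modules with $E_*M$ concentrated in even degrees correspond bijectively to pairs $(U,i)$, where $U$ is an indecomposable coherent sheaf on $\X$ and $0\le i\le3$.
\end{enumerate}
\end{thmB}

The indecomposable sheaves on $\X$ are known from an analogue of Atiyah's classification. For each slope in $\mathbb{Q}\cup\{\infty\}$ they form a one-parameter family of tubes \cite{GL87,LM93,Kus09}. So the first case of Theorem B is of finite representation type and the second is tame. Beyond these cases, the problem is wild:

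\begin{thmC}
The category of finite-dimensional modules over the free algebra $k\langle s,t\rangle$ embeds fully faithfully into $\sF$. For $p\ge5$, there is such an embedding that uses only modules with $E_*M$ concentrated in degrees divisible by $2n$.
\end{thmC}

One might still hope that finitely many modules suffice to \emph{resolve} all others, which is what a united homology theory requires. A \emph{finite $\CC$-resolution} of $M$ is a sequence $0\to C_r\to\dots\to C_0\to M\to0$ with $C_i\in\CC$ that becomes exact under $[C,-]$ for every $C\in\CC$.

\begin{thmD}
Let $\CC\subset\FF$ contain $E$ and be closed under finite sums, retracts and $\Sigma^{\pm1}$. Then every relatively free module with a finite $\CC$-resolution lies in $\CC$. In particular, if $\CC$ is generated by finitely many modules, some relatively free module has no finite $\CC$-resolution.
\end{thmD}

Our method needs a certain Tate construction to be $\F_p$-linear, and we prove nothing about topological modular forms at the prime $2$.

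\begin{question}
Is there a similar model at the prime $2$, or at heights that are proper multiples of $p-1$?
\end{question}

The article is organized as follows. In Section \ref{Basics} we embed $\sF$ into the modules over a filtered Tate construction. This combines the description of stable module categories by Tate spectra (see \cite{Mat}) with the filtered methods of \cite{GIKR22,Pst23}. Section \ref{Lattices} collects facts about $\Lambda$. Section \ref{Model} contains the main step, in which we recover the relations of $\Lambda$ from the two Hopkins--Miller differentials. Section \ref{Decomp} completes the proof of Theorem A. For $\TMF$ this requires that every vector bundle on $\MM$ be an iterated extension of line bundles; this was left open in \cite{Mei15}, and we include a proof. Section \ref{Even} proves Theorem B by comparing $\Lambda$ with plane curve singularities. Section \ref{Wild} proves Theorems C and D. The appendix contains a strictification argument.

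\section{Basics About Relatively Free Modules}\label{Basics}

\subsection{The Galois Extensions}
For $R=\TMF$, let $E=\TMF(2)$ and $G=GL_2(\F_2)$. Here $E_*=\Z_{(3)}[\lambda_1,\lambda_2,\Delta^{-1}]$ with $|\lambda_i|=4$.

For the second family, let $E_n$ be the Morava $E$-theory of the Honda formal group over $\F_{p^n}$. Let $\widetilde G$ be a maximal finite subgroup of order $pn^3$ of the extended stabilizer group, so that $R=EO_{p-1}=E_n^{h\widetilde G}$. The group $\widetilde G$ contains the central subgroup $\mu=\mu_{p-1}\subset\Z_p^\times$. We set $E=E_n^{h\mu}$ and $G=\widetilde G/\mu$. Since $E_n$ is a finite sum of suspensions of $E$, both rings define the same relatively free and the same induced modules.

We use the following known facts.

\begin{enumerate}
\item[(E1)] The map $R\to E$ is a faithful $G$-Galois extension \cite{MM15,HMS17,Rog08}. Thus $R$-modules are symmetric monoidally equivalent to $E$-modules with semilinear $G$-action, and $E$ is self-dual over $R$.
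\item[(E2)] The ring $E_*$ is regular noetherian of finite dimension and concentrated in degrees divisible by $2n$. The sequence $p,v_1,\dots,v_{n-1}$ is regular, and each member is invariant modulo the previous ones. It generates an ideal $\m$ such that $E_*/\m$ is a graded field, namely $\F_3[\lambda_1^{\pm1}]$ or $\F_{p^n}[u^{\pm n}]$. The kernel of the action of $G$ on $E_*/\m$ is $C_p$.
\item[(E3)] We have $\widehat H^s(G;E_t)=k[\alpha,\beta^{\pm1},\Delta^{\pm1}]/\alpha^2$, where $\alpha,\beta,\Delta$ have bidegrees $(s,t)=(1,2n)$, $(2,2q)$, $(0,2nq)$. In the Tate spectral sequence, $\alpha$, $\beta$ and $\Delta^p$ are permanent cycles. Up to units, all differentials are generated by
\[d_{2n+1}\Delta=\alpha\beta^n,\qquad d_{2n^2+1}(\alpha\Delta^n)=\beta^{n^2+1}.\]
This is due to Hopkins and Miller; see \cite{Nav10,Hea}, \cite[Section 2]{HMS17}, and \cite{Bau08,Sto12} for $\TMF$.
\end{enumerate}
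We will often use that $q$ is even and that $q-1$ is prime to $2nq$.

By (E1), relatively free modules are dualizable, and $\FF$ is closed under duals and tensor products. Let $\Gamma$ be the twisted group ring $E_*[G]$. A \emph{$\Gamma$-lattice} is a graded $\Gamma$-module that is finitely generated and projective over $E_*$.

\begin{lemma}\label{Induced}
Let $M,N\in\FF$. Every map $E_*M\to E_*N$ that factors through a projective $\Gamma$-lattice is realized by a map $M\to N$. Every projective summand of $E_*M$ is realized by an induced summand of $M$. Induced modules are equivalent to projective $\Gamma$-lattices.
\end{lemma}
\begin{proof}
If $M$ or $N$ is induced, the $G$-module $\Hom_{E_*}(E_*M,E_*N)$ is a retract of a coinduced one. The homotopy fixed point spectral sequence then gives $[M,N]=\Hom_\Gamma(E_*M,E_*N)$. As $E_*E\cong\Gamma$, every projective $\Gamma$-lattice is realized by splitting an idempotent. All assertions follow.
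\end{proof}

\begin{lemma}\label{Generation}
Every simple graded $\Gamma/\m$-module is a shift of $E_*/\m$. Every $\Gamma$-lattice lies in the thick subcategory of $D^b(\Gamma)$ generated by the shifts of $E_*$ and $\Gamma$.
\end{lemma}
\begin{proof}
The $C_p$-fixed points of a non-zero $\Gamma/\m$-module form a non-zero submodule. So $C_p$ acts trivially on simple modules, and the first claim is Galois descent for the faithful action of $G/C_p$ on $E_*/\m$.

The thick subcategory contains $E_*/\m$ by (E2). Hence it contains all finitely generated modules killed by a power of $\m$. Let $\mathfrak t\subset E_*^G$ be the image of the trace. Then $\mathfrak t\subset\m$, and $E_*^G/\mathfrak t=k[\Delta^{\pm1}]$ is a graded field. Every graded prime of $E_*$ containing $\mathfrak t$ is therefore conjugate, and thus equal, to $\m$. So there are homogeneous $f_1,\dots,f_r\in\mathfrak t$ generating an ideal of $E_*$ with radical $\m$.

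On a $\Gamma$-lattice $X$, multiplication by $f_i$ factors naturally through the projective module $\Gamma\otimes_{E_*}X$. Modulo perfect complexes, $X$ is thus a retract of its Koszul complex on $f_1,\dots,f_r$. The homology of this complex is killed by a power of $\m$.
\end{proof}

\subsection{The Filtered Tate Construction}
For $M\in\FF$, define a filtered spectrum $TM$ by
\[(TM)^w=\big(\tau_{\ge w}(E\otimes_RM)\big)^{tG}.\]
The Whitehead tower and the Tate construction \cite[I.3.1]{NS18} are lax symmetric monoidal. So $TR$ is a filtered $E_\infty$-ring and $T$ takes values in $TR$-modules. We write $\pi_{a,w}$ for $\pi_a$ of the $w$-th stage and $\tau\in\pi_{0,-1}$ for the structure map. Then
\[\pi_{a,w}(TM/\tau)=\widehat H^{w-a}(G;E_wM),\qquad T(\Sigma M)=\Sigma^{1,1}TM.\]
The $\tau$-Bockstein spectral sequence is the Tate spectral sequence, with $d_{r+1}$ corresponding to $\tau^r$.

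\begin{lemma}\label{Homotopy}
In $\pi_{*,*}TR$ we have $\tau^{2n^2}=0$, and $\tau^{2n}$ kills $\pi_{a,*}$ for odd $a$. Moreover, $\pi_{0,0}TR=k$ and $\pi_{a,0}TR=0$ for odd $a$.
\end{lemma}
\begin{proof}
By (E3), the associated graded of the $\tau$-adic filtration on $\pi_{*,*}TR$ has the basis
\[\tau^r\beta^i\Delta^{pj}\quad(0\le r<2n^2),\qquad \tau^r\beta^i\alpha\Delta^j\quad(0\le r<2n,\ \ j\not\equiv-1\bmod p).\]
As the spectral sequence vanishes after $d_{2n^2+1}$, multiplication by $\tau$ is bijective on the image of $\tau^{2n^2}$. We have $\lim_w(TR)^w=0$, because this holds for homotopy fixed points and, by connectivity, for homotopy orbits. So the image of $\tau^{2n^2}$ is zero, and the first two claims follow.

A monomial of the second kind has $w\equiv2n-r\not\equiv0$ modulo $2q$. A monomial of the first kind in bidegree $(0,0)$ has $r=2i$ and $q\mid i$, so it is $1$.
\end{proof}

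In particular, a map of $TR$-modules is an equivalence if it is one modulo $\tau$. Let $\Perf(TR)$ be the thick subcategory of the homotopy category of $TR$-modules generated by the $\Sigma^{a,w}TR$. For $\ell\in\{1,2,2n\}$, let $\FF_\ell\subset\FF$ consist of the modules with $E_*M$ concentrated in degrees divisible by $\ell$.

\begin{prop}\label{Embedding}
The functor $T$ induces a fully faithful functor $\sF\to\Perf(TR)$ that takes $E_*$-exact cofiber sequences to exact triangles. The essential image of each $\FF_\ell$ is a triangulated subcategory.
\end{prop}
\begin{proof}
We first show that $TM\otimes_{TR}TN\to T(M\otimes_RN)$ is an equivalence. Modulo $\tau$, it is the case $X=E_*M$ of the map
\[X^{tG}\otimes_{(E_*)^{tG}}(E_*N)^{tG}\longrightarrow(X\otimes_{E_*}E_*N)^{tG}.\]
Here $X$ may be any $G$-equivariant module over the associated graded of $\tau_{\ge\star}E$. These modules form the derived category of graded $\Gamma$-modules, since the shifts of $\Gamma$ are compact generators with discrete mapping spectra. The map is an equivalence for shifts of $E_*$, and both sides vanish for shifts of $\Gamma$. So Lemma \ref{Generation} applies.

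Thus $T$ is symmetric monoidal. In particular, $TM$ is dualizable and hence perfect. With $Y=E\otimes_RDM\otimes_RN$, the map $[M,N]\to[TM,TN]$ is identified with the second map in
\[\pi_0(\tau_{\ge0}Y)_{hG}\longrightarrow\pi_0(\tau_{\ge0}Y)^{hG}=\pi_0Y^{hG}\longrightarrow\pi_0(\tau_{\ge0}Y)^{tG}\longrightarrow0.\]
This sequence is exact because the homotopy orbits are connective. Its first group is a quotient of $\pi_0Y$. So $T$ is full, and $Tf=0$ if and only if $f$ factors through the transfer $E\otimes_RN\to N$, whose source is induced. Conversely, $T$ vanishes on induced modules, as one sees modulo $\tau$.

An $E_*$-exact cofiber sequence gives a cofiber sequence of Whitehead towers, and hence an exact triangle. Given $f\colon M\to N$ in $\FF_\ell$, the map $(f,\tr)\colon M\oplus(E\otimes_RN)\to N$ is surjective on $E$-homology. Its fiber lies in $\FF_\ell$ and is sent to the fiber of $Tf$. Cofibers are obtained by dualizing.
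\end{proof}

\section{Lattices over $\Lambda$}\label{Lattices}

We call the grading of $\Lambda$ the \emph{weight} and write $N\sh{j}$ for $N$ with all weights raised by $j$. Set $\hbar=\tau^{2n}$. All completions are degreewise.

The ring $\Lambda$ is free over the central subring $Z=k[y^{\pm p}][[\tau]]$, with basis $y^ix^j$ for $0\le i,j\le n$. The ring $Z$ is a graded discrete valuation ring: every non-zero homogeneous element is a unit times a power of $\tau$. Its part of weight zero is a power series ring in one variable, so lattices form a Krull--Schmidt category. The basic lattice is
\[L=\Lambda/\Lambda x=k[y^{\pm1}][[\tau]],\]
on which $x$ acts as $\hbar\,d/dy$. Its graded endomorphism ring is $Z$, so $L\sh{j}\cong L$ if and only if $2npq\mid j$. We write $\bar L=L/\tau=k[y^{\pm1}]$.

\begin{lemma}\label{LatticeLemma}\leavevmode
\begin{enumerate}
\item For every lattice $N$ and $i>0$ we have $\Ext^i_\Lambda(N,\Lambda)=0$. The category $\sLat$ is triangulated and equivalent to $D_{sg}=D^b(\Lambda)/\Perf(\Lambda)$.
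\item We have $L[2]\cong L\sh{2q}$ in $D_{sg}$. For every finitely generated graded module $X$,
\[\Hom_{D_{sg}}(L\sh{j},X)=(\ker x/x^nX)_j,\qquad\Hom_{D_{sg}}(L\sh{j},X[1])=(\ker x^n/xX)_{j-2n}.\]
\item Every lattice is an iterated extension of lattices $L\sh{j}$.
\item The object $L$ lies in the thick subcategory of $D_{sg}$ generated by the $\bar L\sh{j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The graded ring $\Lambda/\tau=k[y^{\pm1},x]/x^p$ is self-injective, so $\Ext^i_\Lambda(N,\Lambda/\tau)=0$ for $i>0$. Nakayama's lemma gives the vanishing in (1). Consequently, an embedding of $N/\tau$ into a free $\Lambda/\tau$-module lifts to an embedding of $N$ into a free lattice, with torsion-free cokernel. So lattices form a Frobenius category. It contains all first syzygies, and (1) follows from Buchweitz's theorem \cite{Buc21}.

Part (2) is read off from the complete resolution of $L$ whose maps are alternately right multiplication by $x$ and by $x^n$.

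The $p^2$ operators $y^i(d/dy)^j$ on $L$ are linearly independent over $Z$. Hence $\Lambda[\tau^{-1}]$ is the full endomorphism algebra of $L[\tau^{-1}]$ over the graded field $Z[\tau^{-1}]$. Intersect a lattice $N$ with a composition series of $N[\tau^{-1}]$. The subquotients are lattices in shifts of $L[\tau^{-1}]$. Since $L$ is itself a graded discrete valuation ring, they are shifts of $\tau^iL$. This proves (3).

Finally, $x^ny^n\cdot1=-\hbar^n$ in $L$. By (2), multiplication by $\hbar^n$ on $L$ is zero in $D_{sg}$. So $L$ is a retract of $L/\hbar^n$, which gives (4).
\end{proof}

\section{The Algebraic Model}\label{Model}

\subsection{A Differential Graded Algebra}
As $\beta$ is invertible, only bidegrees modulo $(2q-2,2q)$ matter. The quotient group is identified with $\Z\times\Z/2$ by assigning to $(a,w)$ the \emph{weight} $qa-(q-1)w$ and the \emph{parity} $a\bmod2$. The classes $\tau$ and $\Delta$ are even of weights $q-1$ and $2nq$, and $\alpha$ is odd of weight $2n-q$.

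In this section, complexes are graded by weight and parity. Differentials are odd of weight $-q$, and signs are determined by parity. The translation $[1]$ raises the weight by $q$ and changes the parity, while $\sh{j}$ preserves the parity. Therefore
\begin{equation}\label{Suspension}
\Sigma^{i,i}=\sh{i}\quad\text{for even }i,\qquad\Sigma^{i,i}=\sh{i-q}[1]\quad\text{for odd }i.
\end{equation}
The following proposition is proved in the appendix.

\begin{prop}\label{Strict}
There is a differential graded $k[\tau]$-algebra $(A,\partial)$ without $\tau$-torsion and an exact equivalence from the homotopy category of $TR$-modules to the derived category $D(A)$ of right $A$-modules. It sends $TR$ to $A$ and is compatible with the shifts and with $\tau$. It identifies the ring $H(A/\tau)$ with $\widehat H^*(G;E_*)/(\beta-1)=k[\alpha,\Delta^{\pm1}]/\alpha^2$.
\end{prop}

We do not know $A$ explicitly. The next lemma shows that the differential on $\Delta$ extends to a system of elements in $A$ that reflects the relations of $\Lambda$.

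\begin{lemma}\label{Twisting}
There are odd elements $a_1,\dots,a_n\in A$ and even elements $c_0,\dots,c_n\in A$, of weights $|a_i|=2ni-q$ and $|c_i|=2ni+2nq$, with the following properties. Modulo $\tau$, the element $c_0$ represents $\Delta$ and $a_1$ represents a non-zero multiple of $\alpha$. Moreover,
\begin{align}
\partial a_i+\sum_{j=1}^{i-1}a_ja_{i-j}&=0&&(1\le i\le n),\label{MC}\\
\partial c_i+\sum_{j=1}^i[a_j,c_{i-j}]&=(i+1)\hbar\,a_{i+1}&&(0\le i\le n).\label{Connection}
\end{align}
For $i=n$ the coefficient $i+1$ vanishes, and the right side of \eqref{Connection} is read as zero.
\end{lemma}
\begin{proof}
The first differential in (E3) gives $c_0$ and $a_1$ with $\partial c_0=\hbar a_1$. Since $A$ is torsion-free, $\partial a_1=0$.

Let $1\le i\le n$. Suppose that $a_1,\dots,a_i$ and $c_0,\dots,c_{i-1}$ satisfy \eqref{MC} up to index $i$ and \eqref{Connection} up to index $i-1$. Put
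\[m=\sum_{j=1}^ia_ja_{i+1-j},\qquad u=\sum_{j=1}^i[a_j,c_{i-j}].\]
For a central variable $\xi$, let $a=\sum_{j\le i}a_j\xi^j$ and $c=\sum_{j<i}c_j\xi^j$, and denote $d/d\xi$ by a prime. The hypothesis says that
\[K:=\partial a+a^2=m\xi^{i+1}+O(\xi^{i+2}),\qquad Q:=\partial c+[a,c]-\hbar a'=u\xi^i+O(\xi^{i+1}).\]
The operator $\partial+[a,-]$ has square $[K,-]$ and sends $a'$ to $K'$. Hence $\partial Q+[a,Q]=[K,c]-\hbar K'$. The coefficient of $\xi^i$ in this identity is
\begin{equation}\label{Bianchi}
\partial u=-(i+1)\hbar\,m.
\end{equation}
So $u$ is a cycle in $A/\hbar$. We claim that it is a boundary there.

Filter $A/\hbar$ by powers of $\tau$. The odd homology of the associated graded has the basis $\tau^r\alpha\Delta^j$ with $0\le r<2n$. Such a class has the weight of $u$ only if
\[r(q-1)+2n+2nqj=2ni+2nq.\]
This forces $r=0$, then $q\mid i-1$, and so $i=1$. This proves the claim for $i>1$. For $i=1$, it shows that the class of $u$ is detected in $H(A/\tau)$. There it is a multiple of $[\alpha,\Delta]=0$.

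If $i<n$, then $i+1$ is invertible, and the claim gives $c_i$ and $a_{i+1}$ with $\partial c_i+u=(i+1)\hbar a_{i+1}$. Applying $\partial$ and using \eqref{Bianchi}, we get $\hbar(\partial a_{i+1}+m)=0$. This proves \eqref{MC} for the index $i+1$.

If $i=n$, then $u$ is a cycle in $A$ by \eqref{Bianchi}. By the claim, its class is divisible by $\hbar$. But $\hbar$ kills the odd homology of $A$ by Lemma \ref{Homotopy}. So $u=-\partial c_n$ for some $c_n$.
\end{proof}

We rescale $\alpha$ so that $a_1$ represents it.

\subsection{The Comparison Functor}
The following construction is a twisted tensor product, as in Koszul duality. Let $X$ be a finitely generated graded $\Lambda$-module, placed in even parity. On the right $A$-module $X\otimes_{k[\tau]}A$, define
\begin{align*}
\partial_X(v\otimes z)&=v\otimes\partial z+\sum_{i=1}^nx^iv\otimes a_iz,\\
\psi(v\otimes z)&=yv\otimes z-\sum_{i=0}^nx^iv\otimes c_iz.
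\end{align*}
Equation \eqref{MC} and $x^p=0$ give $\partial_X^2=0$. Since $[x^j,y]=j\hbar x^{j-1}$, we have
\[\partial_X\psi-\psi\partial_X=\sum_{j=1}^nj\hbar\,x^{j-1}\otimes a_j-\sum_{i=0}^nx^i\otimes\Big(\partial c_i+\sum_{j=1}^i[a_j,c_{i-j}]\Big),\]
which vanishes by \eqref{Connection}. So we may define the differential graded $A$-module
\[\Phi(X)=\mathrm{Cone}\big(\psi\colon(X\otimes A)\sh{2nq}\to X\otimes A\big).\]
As $A$ is flat over $k[\tau]$, the functor $\Phi$ is exact. By totalization it extends to a triangulated functor $D^b(\Lambda)\to D(A)$. For a lattice $N$, the module $\Phi(N)$ has no $\tau$-torsion, and $\Phi(N)/\tau=\Phi(N/\tau)$.

\begin{lemma}\label{PhiL}
The map $z\mapsto1\otimes z$ defines quasi-isomorphisms $A/\tau\to\Phi(\bar L)$ and $A\to\Phi(L)$. Under the first, multiplication by $y$ becomes multiplication by $\Delta$. The connecting homomorphism of
\begin{equation}\label{Jordan}
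0\to\bar L\sh{-2n}\to\Lambda/(\tau,x^2)\to\bar L\to0
\end{equation}
becomes multiplication by $\alpha$.
\end{lemma}
\begin{proof}
Both maps are chain maps, because $x\cdot1=0$. On $H(\bar L\otimes A)=k[y^{\pm1}]\otimes_kH(A/\tau)$, the map $\psi$ is multiplication by $y-\Delta$. This is injective with cokernel $H(A/\tau)$, which gives the first quasi-isomorphism and the statement about $y$. The second map is a quasi-isomorphism because it is one modulo $\tau$. Finally, for a cycle $z\in A/\tau$ we have $\partial_X(1\otimes z)=x\otimes a_1z$ if $X=\Lambda/(\tau,x^2)$.
\end{proof}

The next lemma uses the second differential in (E3). It takes the place of Toda's relation between $\beta$ and the $p$-fold bracket $\langle\alpha,\dots,\alpha\rangle$.

\begin{lemma}\label{Acyclic}
The complex $\Phi(\Lambda)$ is acyclic.
\end{lemma}
\begin{proof}
Filter $\Lambda/\tau$ by powers of $x$. By Lemma \ref{PhiL}, the resulting spectral sequence for $H\Phi(\Lambda/\tau)$ starts with $H(A/\tau)[x]/x^p$, and its first differential is multiplication by $\alpha x$. The next page is free over $k[\Delta^{\pm1}]$ on $x^n$ and $\alpha$. Note that $|x^n|=-2n^2=2n-2q$. Thus, modulo $2q$, all even classes in $H\Phi(\Lambda/\tau)$ have weight $2n$ and all odd classes have weight $2n-q$.

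Suppose that $H\Phi(\Lambda)\ne0$. This module is killed by $\tau^{2n^2}$, so it contains a homogeneous class $v$ that is not divisible by $\tau$. Let $r$ be minimal with $\tau^rv=0$, so that $1\le r\le2n^2$. The class $v$ is non-zero in $H\Phi(\Lambda/\tau)$. Moreover, $\tau^{r-1}v$ is the Bockstein of a non-zero class $u\in H\Phi(\Lambda/\tau)$ of the opposite parity, and
\[|u|-q-|v|=r(q-1).\]
By the first paragraph, the left side is divisible by $2q$. Hence $2q\mid r$, which contradicts $r\le2n^2<2q$.
\end{proof}

\begin{thm}\label{Equivalence}
The functors $T\colon\sF\to\Perf(A)$ and $\Phi\colon\sLat\to\Perf(A)$ are equivalences.
\end{thm}
\begin{proof}
By Lemma \ref{Acyclic}, $\Phi$ descends to $D_{sg}$. Consider the objects $X\in D_{sg}$ for which
\[\Hom(L\sh{j},X[i])\longrightarrow\Hom(A\sh{j},\Phi(X)[i])\]
is bijective for all $i$ and $j$. They form a thick subcategory that is closed under shifts.

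We claim that it contains $\bar L$. Since $L[2]\cong L\sh{2q}$, we may assume that $i$ is $0$ or $1$. By Lemmas \ref{LatticeLemma}(2) and \ref{PhiL}, both sides are then one-dimensional if $j\equiv2ni$ modulo $2nq$, and zero otherwise. The map $1\mapsto y^m$ from a shift of $L$ to $\bar L$ is sent to $\Delta^m$. Its composite with the connecting map of \eqref{Jordan} is sent to $\pm\alpha\Delta^m$. This proves the claim.

By Lemma \ref{LatticeLemma}(4), the subcategory contains $L$. By Lemma \ref{LatticeLemma}(3), it follows that $\Phi$ is fully faithful, and that its essential image is the triangulated subcategory generated by the $A\sh{j}$. The category $\sLat$ is Krull--Schmidt, hence idempotent complete. So the image is thick and equals $\Perf(A)$.

In particular, $\Perf(A)$ is generated by the shifts of $A$ without taking retracts. The image of $T$ is a triangulated subcategory that contains all $\Sigma^{i,i}A$, and hence all $\Sigma^{a,w}A$. Together with Proposition \ref{Embedding}, this shows that $T$ is an equivalence.
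\end{proof}

From now on we identify $\sF$ with $\sLat$. Topological suspension is given by \eqref{Suspension}, so Lemma \ref{LatticeLemma}(2) has the following consequence.

\begin{cor}
If $M$ corresponds to the lattice $N$, then the cokernel of the transfer $E_iM\to\pi_iM$ is $(\ker x/x^nN)_i$ for even $i$ and $(\ker x^n/xN)_{i+q-2n}$ for odd $i$.
\end{cor}

\begin{example}
Let $M=\TMF$ and $N=L$. Here $|\tau|=5$ and $|y|=24$. Over $\F_3[y^{\pm3}]$, the first quotient has the basis $\tau^r$ with $r<8$, and the second has the basis $\tau^r,\tau^ry$ with $r<4$. We find classes in the degrees $0,10,20,30$ and $3,13,27,37$ modulo $72$. These are the familiar classes $1,\beta,\beta^2,\beta^3$ and $\alpha,\alpha\beta,b,b\beta$. The remaining torsion class $\beta^4$ is a transfer.
\end{example}

Let $\sF_\ell\subset\sF$ be the essential image of $\FF_\ell$. Let $\sLat_\ell\subset\sLat$ be the essential image of the lattices $N$ with $N/\tau$ concentrated in weights divisible by $\ell$. By Lemma \ref{LatticeLemma}(3), these lattices are exactly the iterated extensions of the $L\sh{\ell j}$.

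\begin{prop}\label{Sparse}
For $\ell\in\{1,2,2n\}$, the subcategories $\sF_\ell$ and $\sLat_\ell$ correspond to each other.
\end{prop}
\begin{proof}
We may assume that $\ell$ is even. Then $L\sh{\ell j}$ corresponds to $\Sigma^{\ell j}R$, so $\sLat_\ell\subset\sF_\ell$ by Proposition \ref{Embedding}.

Conversely, let $M\in\FF_\ell$ correspond to a lattice $N$ without free summands. Define the \emph{residue} of a class of weight $j$ and parity $\epsilon$ to be $j+q\epsilon\bmod\ell$. For even $t$, a class in $\widehat H^s(G;E_tM)$ has residue $t$. Hence $H\Phi(N/\tau)$ is concentrated in residue $0$, and so is $H(A/\tau)$.

Write $N/\tau=\bigoplus_cX_c$ according to weights modulo $\ell$. Each $X_c$ is an iterated extension of modules $\bar L\sh{j}$ with $j\equiv c$, so $H\Phi(X_c)$ is concentrated in residue $c$. For $c\ne0$, it follows that $X_c=0$ in $D_{sg}$. Then $\ker x=x^nX_c$ on $X_c$, so $X_c$ is free over $\Lambda/\tau$. By Lemma \ref{LatticeLemma}(1), the projection $N\to X_c$ lifts to a surjection onto a free lattice. Thus $X_c=0$.
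\end{proof}

\section{Decompositions into Indecomposable Modules}\label{Decomp}

It remains to pass from isomorphisms in $\sF$ to equivalences of modules. For $EO_{p-1}$, the $\Gamma$-lattices form a Krull--Schmidt category, as $E_0^G$ is a complete local ring. For $\TMF$ we need a substitute.

\subsection{Vector Bundles on $\MM$}
Let $R=\TMF$. A $\Gamma$-lattice in even degrees is the same as a vector bundle on $\MM$, and a general $\Gamma$-lattice is the sum of its even and odd parts. Let $E_\alpha$ be the non-split extension of $\omega^{-2}$ by $\OO$. Let $P=E_*\TMF_0(2)=E_*\otimes\Z[G/C_2]$, which is projective over $\Gamma$. Meier proves that there are exact sequences
\begin{equation}\label{MeierSeq}
0\to\OO\to P\to E_\alpha\otimes\omega^{-2}\to0,\qquad0\to E_\alpha\otimes\omega^4\to P\to\OO\to0,
\end{equation}
and that every iterated extension of line bundles is a sum of twists of $\OO$, $E_\alpha$ and $P$ by powers of $\omega$ \cite[Section 4.3 and Theorem B]{Mei15}.

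Call a $\Gamma$-lattice \emph{small} if it is a shift of $\OO$ or of $E_\alpha$. We work in the stable category $D^b(\Gamma)/\Perf(\Gamma)$ of $\Gamma$-lattices. By (E3) and \eqref{MeierSeq}, each small lattice has stable endomorphism ring $\F_3$, and non-isomorphic small lattices are distinguished by their Tate cohomology.

\begin{prop}\label{Standard}
Every $\Gamma$-lattice is a sum of small lattices and shifts of $P$. The summands are unique up to order and isomorphism.
\end{prop}
\begin{proof}
In the stable category, sums of small lattices are closed under translation by \eqref{MeierSeq} and under extensions by Meier's theorem. They are closed under retracts because small lattices have local endomorphism rings. By Lemma \ref{Generation}, every $\Gamma$-lattice $X$ is therefore stably isomorphic to such a sum.

We claim that if $X\ne0$, then $X$ has a homogeneous invariant element outside $\m X$. Suppose first that $X$ is projective. Then $X/\m X$ has a non-zero invariant element by Lemma \ref{Generation}. This element is a trace, and so it lifts to $X^G$. If $X$ is not projective, there are a small lattice $Y$ and maps $Y\to X\to Y$ with composite $1+h$, where $h$ factors through a projective. Let $s\in Y^G$ generate a line subbundle. Then $h(s)$ is a trace. Traces vanish on $Y/\m Y$, because this module has dimension at most $2$ and $1+g+g^2=(g-1)^2$ for $g$ of order $3$. So the image of $s$ in $X$ does not lie in $\m X$.

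After a shift, the invariant element has degree $0$. The ring $E_0$ is finite and flat over $E_0^G=\Z_{(3)}[j]$, which has global dimension $2$. So $X_0^G$, being the kernel of a map of projective modules, is projective over $\Z_{(3)}[j]$. It is free by Seshadri's theorem \cite{Ses58}. By the claim, some basis element $s$ lies outside $\m X$.

Where $j(j-1728)$ is invertible, $\Spec E_0$ is a $G$-torsor over the $j$-line. There $X_0$ is pulled back from $X_0^G$, so $s$ does not vanish. The closed subset $j(j-1728)=0$ of $\Spec E_0$ is finite over $\Z_{(3)}$, and its only closed point is given by $\m$. Hence $s$ vanishes nowhere and spans a line subbundle. Induction on the rank and Meier's theorem give the decomposition.

The small summands are determined by the stable isomorphism class. The lattice $P$ is $8$-periodic and $\Hom_\Gamma(P,E_*/\m)=\F_3[\lambda_1^{\pm2}]$. So the remaining multiplicities are determined by $\Hom_\Gamma(X,E_*/\m)$.
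\end{proof}

\subsection{Cancellation}
Let $R$ be arbitrary again. Call $M\in\FF$ \emph{reduced} if $E_*M$ has no non-zero projective summand.

\begin{prop}\label{Cancel}
Reduced modules that are isomorphic in $\sF$ are equivalent.
\end{prop}
\begin{proof}
Let $f\colon M\to N$ be an isomorphism in $\sF$ with inverse $f'$. If $R=EO_{p-1}$, then $E_*(f'f)-1$ factors through a projective. As $M$ is reduced, it lies in the radical of $\End(E_*M)$. So $f'f$ is an equivalence, and so is $ff'$.

Let $R=\TMF$. By Proposition \ref{Standard}, we can identify both $E_*M$ and $E_*N$ with the same sum $X=\bigoplus X_i$ of small lattices. Then $E_*f$ is a matrix that is invertible in the stable category. Each $X_i$ has stable endomorphism ring $\F_3$, so every column contains a stable isomorphism. By Gaussian elimination, the matrix is stably a product of elementary matrices and diagonal matrices with entries $\pm1$. All of these lift to automorphisms of $X$. Hence there is an isomorphism $g\colon E_*M\to E_*N$ such that $g-E_*f$ factors through a projective. By Lemma \ref{Induced}, $g$ is realized by a map $M\to N$, and this map is an equivalence.
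\end{proof}

\begin{proof}[Proof of Theorem A]
The equivalence is Theorem \ref{Equivalence}. By Lemma \ref{Induced}, every $M\in\FF$ is the sum of a reduced and an induced module. Decompositions of $\Gamma$-lattices into indecomposables are unique in both cases, so sums of reduced modules are reduced. By Proposition \ref{Cancel}, reduced modules thus correspond to objects of the Krull--Schmidt category $\sLat$, bijectively on isomorphism classes and compatibly with sums. The induced summand of $M$ and its decomposition are determined by $E_*M$, again by Lemma \ref{Induced}.
\end{proof}

\section{Classification of Even Modules over $\TMF$}\label{Even}

\subsection{Plane Curve Singularities}
In this subsection, $p$ is any odd prime. Let $\ell\in\{1,2,2n\}$ and $e=2n/\ell$. Consider the graded ring
\[S=k[\rho,\theta]\Big/\prod_{i\in k}(\theta-i\rho^e),\qquad\deg\rho=1,\quad\deg\theta=e,\]
with branches $B_i=S/(\theta-i\rho^e)$. Let $\TT_e$ be the stable category of finitely generated graded $S$-modules without $\rho$-torsion, i.e.\ of graded maximal Cohen--Macaulay modules. Write $U(l)_i=U_{i+l}$. Since $S$ is a hypersurface of degree $ep$, we have $[2]\cong(ep)$ on $\TT_e$. Let $\gamma U$ be $U$ with $\theta$ acting as $\theta+\rho^e$, and set
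\[F=\gamma\circ(eq)\cong\gamma\circ[2n].\]

In $\Lambda$ we have $\prod_{i\in k}(yx-i\hbar)=y^px^p=0$. So there is a ring map $S\to\Lambda$ with $\rho\mapsto\tau^\ell$ and $\theta\mapsto yx$. It multiplies degrees by $\ell(q-1)$. Put $\Pi U=\Lambda\otimes_SU$.

\begin{lemma}\label{Covering}
This defines a triangulated functor $\Pi\colon\TT_e\to\sLat_\ell$ with $\Pi F\cong\Pi$ and
\[\sHom(\Pi U,\Pi V)=\bigoplus_{i\in\Z}\Hom_{\TT_e}(U,F^iV).\]
It sends the shifts of the branches to the lattices $L\sh{\ell j}$, and each of these occurs.
\end{lemma}
\begin{proof}
The ring $\Lambda^\circ$ is a free right $S$-module on the elements $y^m\tau^r$ with $m\in\Z$ and $0\le r<\ell$. So $\Pi$ is exact and preserves free modules. Since $\theta y^m=y^m(\theta+m\hbar)$, the summand $y^m\tau^r\otimes V$ of $\Lambda^\circ\otimes_SV$ is $\gamma^mV$ as an $S$-module. A map of degree $l$ from $U$ to this summand preserves weights exactly if
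\[2nqm+(q-1)(r+\ell l)=0.\]
The solutions are $(m,r,l)=((1-q)i,0,eqi)$ with $i\in\Z$. As $\gamma^q=1$, this gives the formula over $\Lambda^\circ$ before passing to stable categories, and it gives $\Pi F\cong\Pi$. Applying it also to a free cover of $V$ gives the stable formula. Completion is flat and does not change the stable homomorphisms, which are $\tau$-power torsion.

Finally, $\Pi(\gamma^mB_0(l))\cong L\sh{-2nqm-\ell(q-1)l}$, and these shifts run through all multiples of $\ell$.
\end{proof}

\subsection{The Finite and the Tame Case}
Now let $p=3$. The cases $\ell=4$ and $\ell=2$ correspond to the curves $\theta^3=\rho^2\theta$ and $\theta^3=\rho^4\theta$. We use two results of Buchweitz, Iyama and Yamaura, both valid over any field.
\begin{itemize}
\item The object $S(1)_{\ge0}\oplus S(2)_{\ge0}$ of $\TT_1$ is tilting, and its endomorphism ring is a path algebra of type $D_4$ \cite[Theorems 1.4 and 2.1]{BIY20}.
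\item The category $\TT_2$ is equivalent to the bounded derived category of a weighted projective line of type $(2,2,2,2)$ with rational weighted points \cite[Proposition 2.4(b)]{BIY20}.
\end{itemize}
Over $\F_3$, the four weighted points must be $0,\pm1,\infty$, so this line is $\X$. In both cases $\TT_e\simeq D^b(\HH)$ for a hereditary abelian category $\HH$: the representations of a $D_4$-quiver for $e=1$, and the coherent sheaves on $\X$ for $e=2$.

\begin{lemma}\label{Heart}
The functor $\gamma$ preserves $\HH$.
\end{lemma}
\begin{proof}
For $e=1$, it fixes the tilting object. For $e=2$, assign to an indecomposable object $U[i]$ with $U\in\HH$ the pair $\phi=(i,\text{slope of }U)$, and order these pairs lexicographically. All indecomposable sheaves on $\X$ are semistable, so non-zero maps between indecomposables do not decrease $\phi$. If $\phi(U)<\phi(V)$, then Riemann--Roch and Serre duality give a chain of non-zero maps between indecomposables from $U$ to $V$; see \cite{GL87,LM93}, and \cite[Chapter 8]{Kus09} for arbitrary fields.

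Suppose that $\phi(U)<\phi(\gamma U)$. Applying $\gamma$ and $\gamma^2$ to a chain from $U$ to $\gamma U$ gives a chain from $\gamma U$ to $\gamma^3U=U$, which is impossible. The reverse inequality is excluded in the same way. So $\gamma$ preserves $\phi$.
\end{proof}

The next argument is in the spirit of the treatment of orbit categories in \cite{Kel05,KMV11}.

\begin{prop}\label{Orbit}
For $e=1,2$, every indecomposable object of $\sLat_\ell$ is isomorphic to $\Pi U[i]$ for a unique indecomposable $U\in\HH$ and a unique $0\le i\le3$.
\end{prop}
\begin{proof}
By Lemma \ref{Heart}, $F$ maps $\HH$ to $\HH[4]$. Let $U$ and $V$ be indecomposable objects of $\TT_e$. Since $\HH$ is hereditary, $\Hom(U,F^iV)$ is non-zero for at most one $i$. By Lemma \ref{Covering}, $\Pi U$ has the same endomorphism ring as $U$, and $\Pi U\cong\Pi V$ if and only if $U$ and $V$ lie in the same $F$-orbit. Each orbit contains exactly one object of $\HH\cup\dots\cup\HH[3]$.

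It remains to show that $\Pi$ is essentially surjective. Consider a map $\Pi U\to\Pi V$, where $V$ is indecomposable and $U$ is arbitrary. After replacing each indecomposable summand of $U$ by a suitable $F$-translate, the map comes from $\TT_e$. Its cone therefore lies in the image of $\Pi$. An extension $0\to L\sh{\ell j}\to N\to N'\to0$ exhibits $N$ as the cone of a map $N'[-1]\to L\sh{\ell j}$. So we conclude by induction on the rank of $N$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{Induced} and Proposition \ref{Standard}, the indecomposable induced modules are the eight suspensions of $\TMF_0(2)$. Part (2) thus follows from Theorem A and Propositions \ref{Sparse} and \ref{Orbit}.

A quiver of type $D_4$ has $12$ indecomposable representations. By the same results, $\FF_4$ contains exactly $48$ indecomposable modules that are not induced. So it suffices to show that the $48$ listed modules are indecomposable and distinct.

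The classes $\alpha$ and $b$ are detected by $\alpha$ and $\alpha\Delta$. Hence $\TMF$, $C(\alpha)$, $C(\alpha,b)$ and $DC(\alpha,b)$ have the underlying vector bundles
\[\OO,\qquad E_\alpha,\qquad E_\alpha\oplus\omega^{-2},\qquad(E_\alpha\oplus\OO)\otimes\omega^2.\]
In particular, they are reduced. Since $\Sigma^4$ twists by $\omega^{-2}$, the bundles distinguish the four families from each other. They also distinguish the six members of each of the last two families. The modules $\Sigma^{4i}\TMF$ with $0\le i<18$ are distinct because $L$ has period $72$.

The cell structure of $C(\alpha,b)$ gives an exact triangle
\[L\to C(\alpha,b)\to L\sh{4}\oplus L\sh{28}\to L[1].\]
Both components of the last map are non-zero, since both extensions of bundles are non-split. As in the proof of Proposition \ref{Orbit}, the triangle comes from an extension of graded $S$-modules
\[0\to B_0\to U\to U_1\oplus U_2\to0\]
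with both components non-split. Here $U_1$ and $U_2$ are non-isomorphic shifts of branches. The periodic resolutions show that $\Ext^1_S(B_0,B_0)=0$ and that $\Ext^1_S(B_i,B_0)$ has total dimension one for $i\ne0$. Thus $B_0$, $U_1$ and $U_2$ lie on three different branches, and there are no non-zero maps between them. It follows that $\End(U)=k$. So $C(\alpha,b)$ and its dual are indecomposable.

In the same way, $C(\alpha)$ comes from the non-split extension of $U_1$ by $B_0$. This is a shift of the coordinate ring of two branches, and so a shift of the syzygy of the third branch. Hence $C(\alpha)\cong L\sh{4j}[-1]$ for some $j$. It is therefore indecomposable of period $72$.
\end{proof}

\section{Wildness and United Homology Theories}\label{Wild}

\subsection{Wildness}
Let $p$ and $e=2n/\ell$ be arbitrary again. A \emph{flag datum} is a finite-dimensional vector space $V=\bigoplus_{i\in k}V_i$ together with a flag of arbitrary subspaces $W_0\subset\dots\subset W_e=V$. Morphisms are linear maps that preserve all $V_i$ and all $W_j$. Put $W_j=V$ for $j>e$ and
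\[U(V)=\bigoplus_{j\ge0}W_j\rho^j\subset V[\rho].\]
Let $\theta$ act on $V_i[\rho]$ as $i\rho^e$. Then $U(V)$ is a graded $S$-submodule.

\begin{lemma}\label{Flags}
The functor $V\mapsto\Pi U(V)$ from flag data to $\sLat_\ell$ is fully faithful.
\end{lemma}
\begin{proof}
Inverting $\rho$ shows that the maps $U(V)\to U(V')$ of degree $l$ are the maps $g\rho^l$, where $g$ preserves the decompositions and $g(W_j)\subset W'_{j+l}$. For $l=0$, these are the morphisms of flag data. For $l<-e$, they vanish.

Multiplication by $\rho^{en}$ on $B_i$ factors through $S$, via the element $\prod_{i'\ne i}(\theta-i'\rho^e)$. If $l\ge e(n+1)$, the map $g\rho^l$ factors through multiplication by $\rho^{en}$ on $\rho^eV'[\rho]\subset U(V')$, which is a sum of shifts of branches. So it is zero in $\TT_e$. Now $\gamma$ only permutes the $V_i$, and $eq\ge e(n+1)$. Hence only the summand $i=0$ contributes in Lemma \ref{Covering}.

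Finally, no non-zero map of degree $0$ factors through a free module. Indeed, a non-zero map $S(-j)\to U(V')$ requires $j\ge0$. The annihilator of $\theta-i\rho^e$ in $S(-j)$ then starts in degree $j+en>e$. So every map $U(V)\to S(-j)$ kills all $V_i\rho^e$, and is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{Flags} and Proposition \ref{Sparse}, it suffices to embed the finite-dimensional $k\langle s,t\rangle$-modules $Y$ into flag data.

For $p\ge5$, take $\ell=2n$, so that $e=1$. Let $V_0=\dots=V_4=Y$, let the other $V_i$ be zero, and set
\[W_0=\{(v,\ v',\ v+v',\ v+sv',\ v+tv'):v,v'\in Y\}.\]
Consider a morphism $(f_0,\dots,f_4)$ between two such data. Taking $v'=0$ shows that $f_0=f_2=f_3=f_4$. Taking $v=0$ shows that $f_1=f_2$ and that this map commutes with $s$ and $t$.

For $p=3$, take $\ell=1$, so that $e=4$. Let $V_0=V_1=V_2=Y\oplus Y$ and $g(v,v')=(sv',v+tv')$. With $w,w'$ ranging over $Y\oplus Y$, set
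\begin{gather*}
W_0=\{(w,w,w):w\in Y\oplus0\},\qquad W_1=\{(w,w,w)\},\\
W_2=\{(w,\ w+w',\ w+gw')\},\qquad W_3=W_4=V.
\end{gather*}
A morphism preserves $W_1$, so its three components are equal to a single map $f$. It preserves $W_2$, so $f$ commutes with $g$. It preserves $W_0$, so $f(v,0)=(hv,0)$ for some $h$. As $g(v,0)=(0,v)$, we get $f=h\oplus h$. This map commutes with $g$ if and only if $h$ commutes with $s$ and $t$.
\end{proof}

\subsection{Finite Resolutions}
We need the following form of Auslander--Reiten duality. What matters is the parity of the shift.

\begin{lemma}\label{Duality}
For every non-zero map $\delta\colon N\to N'$ in $\sLat$, there are an odd integer $j$ and a map $g\colon N'\sh{j}\to N$ with $\delta g\ne0$ in $\sLat$.
\end{lemma}
\begin{proof}
Let $\sigma\colon\Lambda\to Z$ be $\hbar^{-n}$ times the trace of the action on $L$. On the basis $y^ix^j$, it vanishes except for $\sigma(y^nx^n)=-1$. So $\sigma$ is a symmetrizing form of even weight, and it identifies $\Hom_\Lambda(N,\Lambda)$ with $\Hom_Z(N,Z)$. Here and below, homomorphisms of all weights are included.

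It follows that the $Z$-dual of $\Hom_\Lambda(N,\Lambda)\otimes_\Lambda N'$ is $\Hom_\Lambda(N',N)$, via $\langle f\otimes v,g\rangle=\sigma(fg(v))$. The natural map from this tensor product to $\Hom_\Lambda(N,N')$ is bijective after inverting $\tau$. Its image consists of the maps that factor through free lattices. We obtain a pairing
\[\Hom_\Lambda(N,N')\times\Hom_\Lambda(N',N)\to Z[\tau^{-1}],\qquad\langle\delta,g\rangle=\langle\delta g,\mathrm{id}\rangle,\]
such that $\delta$ is stably zero if and only if $\langle\delta,g\rangle\in Z$ for all $g$.

For the given $\delta$, choose a homogeneous $g$ with $\langle\delta,g\rangle\notin Z$. After multiplying $g$ by a power of $\tau$, we may assume that $\langle\delta,g\rangle$ is a unit times $\tau^{-1}$. Then $\delta g$ is stably non-zero. The weight of $g$ is odd, because $\tau$ has odd weight while $\sigma$ and the units of $Z$ have even weight.
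\end{proof}

\begin{proof}[Proof of Theorem D]
We use induction on the length $r$ of the resolution. Since $E$ is self-dual, the functors $[\Sigma^iE,-]$ compute $E$-homology. For $r=0$, the map $C_0\to M$ is therefore an equivalence.

For $r>0$, the map $C_0\to M$ is surjective on $E$-homology, so its fiber $M'$ is relatively free. As $\CC$ is closed under suspension, $[C,M']$ is the kernel of $[C,C_0]\to[C,M]$ for all $C\in\CC$. Hence $M'$ has a $\CC$-resolution of length $r-1$ and lies in $\CC$.

Let $\delta\colon M\to M'[1]$ be the connecting map in $\sF$, and suppose that $\delta\ne0$. By Lemma \ref{Duality}, there is a map $g\colon M'[1]\sh{j}\to M$ with $j$ odd and $\delta g\ne0$. By \eqref{Suspension}, its source is the topological suspension $\Sigma^{j+q}M'$, which lies in $\CC$. So $g$ lifts to $C_0$ and $\delta g=0$, a contradiction. Thus $M$ is a retract of $C_0$ in $\sF$. It is then a retract of the sum of $C_0$ and an induced module, and so it lies in $\CC$.

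The ring $R$ is periodic. If $\CC$ is generated by finitely many modules, it thus contains only finitely many indecomposables by Theorem A. But $\FF$ contains infinitely many by Theorem C.
\end{proof}

\appendix
\section{Strictifying the Filtered Tate Construction}

We prove Proposition \ref{Strict}. Filtered spectra are the modules over the $E_\infty$-ring $\Sph[\tau]$ in the category $\mathrm{Gr}$ of graded spectra \cite[Section 3.1]{Lur15}. So we have an $E_\infty$-map $\Sph[\tau]\to TR$ in $\mathrm{Gr}$. We construct two further maps.

\emph{The prime field.} By Lemma \ref{Homotopy}, $p=0$ in $\pi_0(TR)^0$. The theorem of Hopkins and Mahowald says that $Hk$ is the free $E_2$-ring with $p=0$; see \cite[Theorem 4.18]{MNN15}. This gives an $E_2$-map $Hk\to TR$.

\emph{The class $\beta$.} We use the usual obstruction theory for even cells; compare \cite[Section 3]{ABM}. There is an $E_2$-map
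\[\Z=\Omega^2BU(1)\to\Omega^2BU\to\Pic(\Sph)\]
sending $1$ to $S^2$. Take its $(q-1)$-st power and multiply by the $E_\infty$-map $\Z\to\Pic(\mathrm{Gr})$ that sends $1$ to the sphere in filtration $2q$. The result is an $E_2$-map $\chi\colon\Z\to\Pic(\mathrm{Gr})$ with $\chi(1)=S^{2q-2,2q}$. Its colimit is an $E_2$-algebra $\Sph[\beta^{\pm1}]$.

Composing $\chi$ with the map to the Picard space of $TR$-modules and delooping twice gives a pointed map $\mathbb{CP}^\infty\to B^2\Pic(TR)$. It is null on $S^2$, because $\beta$ lifts to a unit of $\pi_{*,*}TR$. The obstruction on the cell of dimension $2j\ge4$ lies in $\pi_{2j-3,0}TR$, which vanishes by Lemma \ref{Homotopy}. So $TR\otimes\Sph[\beta^{\pm1}]$ is equivalent to the group algebra $TR[\Z]$ as an $E_2$-algebra. The augmentation of the group algebra gives an $E_2$-map $\Sph[\beta^{\pm1}]\to TR$. It sends the generator to a unit, which reduces to $\beta$ after rescaling.

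\emph{Rectification.} Since $TR$ is an $E_\infty$-ring, the three maps multiply to an $E_2$-map
\[B=Hk\otimes\Sph[\beta^{\pm1}]\otimes\Sph[\tau]\longrightarrow TR.\]
Consider the graded $Hk$-modules whose homotopy is concentrated in the multiples of the bidegree $(2q-2,2q)$. They form an ordinary symmetric monoidal category. So the $E_2$-algebra $Hk\otimes\Sph[\beta^{\pm1}]$ is determined by its homotopy ring, and the same holds for $Hk\otimes\Sph[\tau]$. Hence $B$ is equivalent, as an $E_2$-algebra, to the commutative bigraded algebra $k[\tau,\beta^{\pm1}]$ with zero differential.

Base change along $B\to TR$ is a monoidal functor on module categories. Its lax monoidal right adjoint makes $TR$ an $E_1$-algebra in $B$-modules, refining its structure of a filtered $E_1$-ring. We apply the rectification theorems for algebras and modules \cite[Theorems 4.1.8.4 and 4.3.3.17]{HA} to the projective model structure on bigraded differential $k[\tau,\beta^{\pm1}]$-modules. They represent $TR$ by a cofibrant differential graded $k[\tau,\beta^{\pm1}]$-algebra $\widetilde A$ with the same derived category. Being cofibrant, $\widetilde A$ is projective as a bigraded module. So it has no $\tau$-torsion, and $\widetilde A/\tau$ represents the algebra $TR/\tau$.

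Finally, setting $\beta=1$ is a monoidal equivalence from bigraded differential $k[\beta^{\pm1}]$-modules to complexes graded by weight and parity. We take $A=\widetilde A/(\beta-1)$. \qed

\end{document}
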